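\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{questions}[theorem]{Questions}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cont}{\mathfrak c}
\newcommand{\ep}{\varepsilon}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cf}{cf}
\newcommand{\Pf}{\mathrm{Prob}_{\mathrm f}}
\renewcommand{\theenumi}{\roman{enumi}}

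\begin{document}

\title[Non-uniqueness of invariant means]{Non-Uniqueness of Invariant Means\\ for Solvable Groups and Groups with a Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A solvable group of measure-preserving transformations of a non-atomic probability space never has a unique invariant mean, whatever its cardinality. More generally, any action of a solvable group on an infinite Stonean space has at least $2^{\cont}$ ergodic measures. For actions on an infinite set $X$, Krasa's theorem is extended from solvable groups to all amenable groups satisfying a law, and the number of invariant means is shown to be $2^{2^{|X|}}$.
\end{abstract}

\subjclass[2020]{43A07, 37A15, 37B05, 20E10}
\keywords{Invariant means, solvable groups, group laws, Stonean spaces, unique ergodicity}

\maketitle

\section{Introduction}

Let a group $\Gamma$ act by measure-preserving transformations on a non-atomic probability space $(X,\mu)$. An \emph{invariant mean} is a $\Gamma$-invariant state on $L^\infty(X,\mu)$, or equivalently an invariant finitely additive probability measure which vanishes on the null sets. The measure $\mu$ is one such mean, and the Banach--Ruziewicz problem asks if there are others. There are for the rotations of the circle~\cite{Banach}, and there are not for the rotations of the higher dimensional spheres~\cite{Margulis,Sullivan,Drinfeld}.

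One expects amenability to account for the difference. Indeed, del Junco and Rosenblatt~\cite{dJR} proved that the mean is never unique when $\Gamma$ is amenable and \emph{countable}. By Chou~\cite{Chou87}, an ergodic action of such a group has at least $2^{\cont}$ invariant means, where $\cont=2^{\aleph_0}$. The problem for uncountable groups goes back to Rosenblatt~\cite{Ros81}. The usual construction spends a set of positive measure on each finite subset of $\Gamma$, which can be done only countably many times. Krasa~\cite{Krasa85} went beyond countable groups by assuming $\sigma$-compactness instead. We settle the problem for solvable groups, with no condition on the size of the group and no topology on it.

\begin{theorem}\label{thm:measure}
Let $\Gamma$ be a group of measure-preserving transformations of a non-atomic probability space $(X,\mu)$.
\begin{enumerate}
\item If $\Gamma$ is solvable, then there are at least $2^{\cont}$ invariant means on $L^\infty(X,\mu)$.
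\item If $\Gamma$ is amenable and has a solvable subgroup of at most countable index, then for every $\ep>0$ there are a measurable set $T$ and an invariant mean $m$ such that $\mu(T)<\ep$ and $m(T)=1$.
\end{enumerate}
\end{theorem}

\noindent
(The transformations need only be defined modulo null sets. For $X=[0,1]$ the bound in~(i) is exact, as $L^\infty([0,1])$ has cardinality $\cont$.)

The parallel problem for an action on an infinite set $X$, where the means are defined on $\ell^\infty(X)$, has been studied more. Rosenblatt and Talagrand~\cite{RT} showed that an amenable group $\Gamma$ with $|\Gamma|\le |X|$ has $2^{2^{|X|}}$ invariant means. Rosenblatt conjectured that the mean is never unique when $\Gamma$ is solvable, and this was proved by Krasa~\cite{Krasa88}. Amenability alone is not enough: assuming the continuum hypothesis, Yang~\cite{Yang} constructed a locally finite group of permutations of $\N$ with a unique invariant mean. Foreman~\cite{Foreman} showed that there is no such locally finite group in the Cohen model, and Kalajdzievski and Stepr\=ans~\cite{KS} extended his result to further classes of groups.

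Both $L^\infty(X,\mu)$ and $\ell^\infty(X)$ are algebras of continuous functions on a \emph{Stonean space}, that is, a compact Hausdorff space in which every open set has open closure. It turns out that nothing else about them matters for solvable groups.

\begin{theorem}\label{thm:stonean}
Every action of a solvable group on an infinite Stonean space admits at least $2^{\cont}$ ergodic invariant Radon probability measures.
\end{theorem}

This contains Krasa's theorem and Theorem~\ref{thm:measure}(i). It applies equally to non-singular transformations and to Baire category, see Corollary~\ref{cor:other}. The proof rests on the construction, for each $k$, of a small set any $k$ translates of which have a common point. One such set serves all $k$-element subsets of the group at once, so countably many of them suffice.

For actions on sets we can go well beyond solvability. Recall that $\Gamma$ \emph{satisfies a law} if some non-trivial element of a free group $\F_r$ lies in the kernel of every homomorphism $\F_r\to\Gamma$.

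\begin{theorem}\label{thm:law}
Let $\Gamma$ be an amenable group acting on an infinite set $X$. Suppose that $\Gamma$, or just a subgroup of $\Gamma$ of index at most $|X|$, satisfies a law. Then there are exactly $2^{2^{|X|}}$ invariant means on $\ell^\infty(X)$.
\end{theorem}

Besides solvable groups, this covers all locally finite groups of finite exponent and all uniformly amenable groups, which satisfy a law by Keller~\cite{Keller}. Taking the trivial subgroup gives back the theorem of Rosenblatt and Talagrand. The result is optimal in terms of varieties of groups: it holds in every variety except that of all groups, and there it cannot be proved because of Yang's example.

All our proofs are in ZFC. They do not decide Rosenblatt's problem for arbitrary amenable groups acting on $[0,1]$, see Questions~\ref{questions}.

\section{Counting invariant measures}\label{sec:counting}

\noindent
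Groups are discrete and of arbitrary cardinality, and they act on compact Hausdorff spaces by homeomorphisms. Measures on compact spaces are Radon measures. An invariant probability measure is \emph{ergodic} if it is an extreme point of the set of invariant probability measures. We write $\Pf(\Gamma)$ for the set of finitely supported probability measures on $\Gamma$.

All three theorems will be obtained from the following criterion. The idea of separating invariant means by ultrafilters is classical, see for example Chou~\cite{Chou76,Chou87}.

\begin{lemma}\label{lm:count}
Let $\Gamma$ be an amenable group acting on a Stonean space $K$, and let $(P_i)_{i\in I}$ be an infinite family of pairwise disjoint open subsets of $K$. Suppose that for each $\varphi\in\Pf(\Gamma)$ the inequality
\begin{equation}\label{eq:large}
\max_{x\in K}\ \sum_{t\in\Gamma}\varphi(t)\,1_{P_i}(t.x)\ \ge\ \frac34
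\end{equation}
holds for all but finitely many $i\in I$. Then $K$ admits at least $2^{2^{|I|}}$ ergodic measures.
\end{lemma}

\begin{proof}
For $J\se I$ let $A_J$ be the closure of $\bigcup_{i\in J}P_i$. As $K$ is Stonean, $A_J$ is clopen and disjoint from $A_{I\setminus J}$. Let $M_J$ be the weak$^*$ compact set of invariant probability measures $\nu$ with $\nu(A_J)\ge 3/4$.

We claim that $M_J\ne\emptyset$ when $J$ is infinite. By amenability there is a net $(\varphi_\alpha)$ in $\Pf(\Gamma)$ such that $\|s\varphi_\alpha-\varphi_\alpha\|_1\to0$ for all $s\in\Gamma$. By~\eqref{eq:large} there are points $x_\alpha$ such that $\sum_t\varphi_\alpha(t)\delta_{t.x_\alpha}$ gives mass at least $3/4$ to $A_J$. Any weak$^*$ cluster point of these measures lies in $M_J$.

Let $\cU$ be a free ultrafilter on $I$ and put $Z_\cU=\bigcap_{J\in\cU}A_J$. The sets $M_J$, $J\in\cU$, are downwards directed, so they have a common element $\nu$. By regularity,
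$$\nu(Z_\cU)=\inf_{J\in\cU}\nu(A_J)\ge \frac34 .$$
The function $\nu\mapsto\nu(Z_\cU)$ on the invariant probability measures is affine and upper semi-continuous, and therefore attains its maximum at an extreme point. Hence there is an ergodic measure $\nu_\cU$ with $\nu_\cU(Z_\cU)\ge3/4$. Distinct ultrafilters give disjoint sets $Z_\cU$, and thus distinct measures $\nu_\cU$. Finally, there are $2^{2^{|I|}}$ free ultrafilters on $I$.
\end{proof}

\section{Small sets whose translates intersect}\label{sec:small}

\noindent
Throughout this section $\Gamma$ acts on a non-empty totally disconnected compact Hausdorff space $K$, and $N$ is an infinite abelian normal subgroup of $\Gamma$ which acts \emph{freely}, i.e., no element of $N\setminus\{e\}$ has a fixed point. We measure the size of a set by means of $N$ alone.

\begin{definition}\label{def:size}
Let $C$ be a clopen subset of $K$.
\begin{enumerate}
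\item Say that $C$ is \emph{$m$-syndetic} if $F.C=K$ for some $F\se N$ with $|F|\le m$.
\item Say that $C$ is \emph{$\ep$-sparse} if there is $\psi\in\Pf(N)$, called a \emph{witness}, such that
$$\sum_{n\in N}\psi(n)\,1_C(n.x)\le\ep\qquad\text{for all } x\in K.$$
\end{enumerate}
\end{definition}

\noindent
We record some immediate consequences of $N$ being abelian and normal.

\begin{itemize}
\item[(a)] Let $t\in\Gamma$. If $C$ is $m$-syndetic, then so is $t.C$. If $C$ is $\ep$-sparse with witness $\psi$, then $t.C$ is $\ep$-sparse with witness $t\psi t^{-1}$.
\item[(b)] If $C$ is $\ep$-sparse with witness $\psi$, then $\psi*\psi'=\psi'*\psi$ is also a witness, for every $\psi'\in\Pf(N)$.
\item[(c)] By (b), the union of an $\ep$-sparse set and an $\ep'$-sparse set is $(\ep+\ep')$-sparse.
\end{itemize}

The first lemma is the standard marker construction, which goes back to Krieger~\cite{Krieger}.

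\begin{lemma}\label{lm:marker}
For each $\ep>0$ there are an $\ep$-sparse clopen set $B$ and a finite set $E\se N$ such that $E.B=K$.
\end{lemma}

\begin{proof}
Take a finite set $D\se N$ with $|D|\ge1/\ep$ and put $E=DD^{-1}$. Call a set $U$ separated if $n.U\cap U=\emptyset$ for all $n\in E\setminus\{e\}$. By freeness and compactness, $K$ is covered by finitely many separated clopen sets $U_1,\dots,U_r$. Put
$$B_0=\emptyset,\qquad B_j=B_{j-1}\cup(U_j\setminus E.B_{j-1}),\quad 1\le j\le r.$$
Since $E$ is symmetric and contains $e$, each $B_j$ is separated and $U_j\se E.B_j$. Thus $B=B_r$ satisfies $E.B=K$. For each $x\in K$ there is at most one $d\in D$ with $d.x\in B$, so the uniform measure on $D$ witnesses that $B$ is $\ep$-sparse.
\end{proof}

We next intersect translates of a sparse set, first by elements of $N$ and then by elements of $\Gamma$. The second step is a quantitative form of the familiar fact that a thick set meets every syndetic set, cf.~\cite{Furstenberg}. It is essential that the constants do not depend on the translates.

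\begin{lemma}\label{lm:abelian}
For each $k\ge1$ and $\ep>0$ there are an $\ep$-sparse clopen set $T$ and a finite set $S\se N$ such that
$$S.(n_1.T\cap\dots\cap n_k.T)=K\qquad\text{for all } n_1,\dots,n_k\in N.$$
\end{lemma}

\begin{proof}
For $k=1$ use Lemma~\ref{lm:marker} and the identity $E.(n.B)=n.(E.B)$.

Assume the statement for $k$, and let $T$ and $S$ correspond to $k$ and $\ep/2$. By Lemma~\ref{lm:marker} there are an $\ep/(2|S|)$-sparse clopen set $B$ and a finite set $E\se N$ with $E.B=K$. The set $T'=S^{-1}.B$ is $\ep/2$-sparse by (a) and (c).

Let $n_1,\dots,n_k,n\in N$ and put $C=n_1.T\cap\dots\cap n_k.T$. Each $x\in n.B$ can be written as $x=s.y$ with $s\in S$ and $y\in C$. Since $s$ and $n$ commute,
$$y\in s^{-1}n.B=ns^{-1}.B\se n.T'.$$
Hence $n.B\se S.(C\cap n.T')$, and so $ES.(C\cap n.T')=K$. This shows that $T\cup T'$ and $ES$ have the required properties for $k+1$ and $\ep$.
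\end{proof}

\begin{lemma}\label{lm:normal}
For each $k\ge1$ and $\ep>0$ there are an $\ep$-sparse clopen set $T$ and an integer $m$ such that $t_1.T\cap\dots\cap t_k.T$ is $m$-syndetic, and in particular non-empty, for all $t_1,\dots,t_k\in\Gamma$.
\end{lemma}

\begin{proof}
For $k=1$ use Lemma~\ref{lm:marker} and (a).

Assume the statement for $k$, and let $T$ and $m$ correspond to $k$ and $\ep/2$. By Lemma~\ref{lm:abelian} there are an $\ep/2$-sparse clopen set $T'$ and an integer $m'$ such that any intersection of at most $m$ translates of $T'$ by elements of $N$ is $m'$-syndetic.

Let $t_1,\dots,t_k,t\in\Gamma$, put $C=t_1.T\cap\dots\cap t_k.T$, and choose $F\se N$ with $|F|\le m$ and $F.C=K$. By normality of $N$ and by (a), the set
$$D=\bigcap_{n\in F}nt.T'=t.\bigcap_{n\in F}(t^{-1}nt).T'$$
is $m'$-syndetic. Each $x\in D$ can be written as $x=n.y$ with $n\in F$ and $y\in C$, and then $y\in t.T'$. Hence $D\se F.(C\cap t.T')$, so $C\cap t.T'$ is $mm'$-syndetic. Thus $T\cup T'$ and $mm'$ have the required properties for $k+1$ and $\ep$.
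\end{proof}

\begin{proposition}\label{prop:free}
Let $\Gamma$ be an amenable group acting on a non-empty Stonean space $K$. If $\Gamma$ has an infinite abelian normal subgroup $N$ which acts freely, then $K$ admits at least $2^{\cont}$ ergodic measures.
\end{proposition}

\begin{proof}
We choose clopen sets $T_1,T_2,\dots$ recursively, with $T_j$ being $2^{-j-2}$-sparse. Suppose that $T_1,\dots,T_{j-1}$ have been found and let $U_j$ be their union. By (c), $U_j$ is $1/4$-sparse. Fix a witness $\psi_j$ and put $r_j=|\supp\psi_j|$. Use Lemma~\ref{lm:normal} to choose $T_j$ such that any $j\,r_j^{\,j}$ of its translates by elements of $\Gamma$ have a common point.

The clopen sets $P_j=T_j\setminus U_j$ are pairwise disjoint. Let $\varphi\in\Pf(\Gamma)$ have support $F$. By Lemma~\ref{lm:count} it suffices to verify~\eqref{eq:large} for $P_j$ whenever $j\ge|F|$.

Let $\psi\in\Pf(N)$ be the convolution of the measures $t^{-1}\psi_jt$, $t\in F$. Its support has at most $r_j^{\,j}$ elements. By (a) and (b), it witnesses that each of the sets $t^{-1}.U_j$, $t\in F$, is $1/4$-sparse. In other words,
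\begin{equation}\label{eq:old}
\sum_{n\in N}\psi(n)\,1_{U_j}(tn.x)\le\frac14,\qquad t\in F,\ x\in K.
\end{equation}
By the choice of $T_j$ there is $x\in K$ such that $tn.x\in T_j$ for all $t\in F$ and $n\in\supp\psi$. For this point, \eqref{eq:old} gives
$$\sum_{n\in N}\psi(n)\sum_{t\in F}\varphi(t)\,1_{P_j}(tn.x)\ge\frac34 .$$
The inner sum is therefore at least $3/4$ for some $n$, and the point $n.x$ establishes~\eqref{eq:large}.
\end{proof}

\begin{remark}
The universal minimal flow of a discrete group $\Gamma$ is a retract of $\beta\Gamma$, hence Stonean, and $\Gamma$ acts freely on it~\cite{Ellis}. By Proposition~\ref{prop:free}, an amenable group with an infinite abelian normal subgroup is therefore never uniquely ergodic in the sense of Angel, Kechris and Lyons~\cite{AKL}. For countably infinite amenable groups this holds without any assumption on normal subgroups, by Weiss~\cite{Weiss}.
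\end{remark}

\section{Solvable groups acting on Stonean spaces}\label{sec:solvable}

\noindent
We now reduce an arbitrary action of a solvable group to the situation of Proposition~\ref{prop:free}. Freeness will come from a theorem of Frol\'\i k~\cite{Frolik}, whose short proof we include.

\begin{lemma}[Frol\'\i k]\label{lm:frolik}
The fixed point set of a homeomorphism $h$ of a Stonean space is clopen.
\end{lemma}

\begin{proof}
By Zorn's lemma there is a maximal open set $U$ with $h(U)\cap U=\emptyset$. Disjoint open sets have disjoint closures, so $U$ is clopen. The clopen set $V=h^{-1}(U)\cup U\cup h(U)$ contains no fixed point. If a point outside $V$ were not fixed, it would have an open neighbourhood $W$ disjoint from $V$ and from $h(W)$, and $U\cup W$ would contradict the maximality of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stonean}]
Let the solvable group $\Gamma$ act on the infinite Stonean space $K$. We argue by induction on the derived length. If $\Gamma$ is trivial, apply Lemma~\ref{lm:count} to any infinite family of disjoint non-empty open sets.

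Otherwise let $N$ be the last non-trivial term of the derived series; it is abelian and normal. Let $\cB$ be the Boolean algebra of $N$-invariant clopen subsets of $K$. The closure of any union of members of $\cB$ is again in $\cB$, so $\cB$ is complete. The group $\Gamma/N$ acts on $\cB$.

Suppose first that $\cB$ is infinite. Its Stone space $L$ is then an infinite Stonean space, and there is an equivariant continuous surjection $K\to L$. By the induction hypothesis, $L$ admits at least $2^{\cont}$ ergodic measures. Let $\nu$ be one of them. The probability measures on $K$ with image $\nu$ form a non-empty invariant compact convex set, which contains an invariant measure by amenability. The invariant measures with image $\nu$ thus form a non-empty closed face of the set of all invariant probability measures, and an extreme point of this face is ergodic. Hence $K$ has at least as many ergodic measures as $L$.

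Suppose next that $\cB$ is finite. Its atoms partition $K$ and are permuted by $\Gamma$. One of them, say $K_1$, is infinite. Its stabiliser $\Gamma_1$ contains $N$ and has finite index in $\Gamma$. Let $\overline N$ and $\overline\Gamma_1$ be the images of $N$ and $\Gamma_1$ in the homeomorphism group of the Stonean space $K_1$.

The fixed point set of an element of $\overline N$ is clopen by Lemma~\ref{lm:frolik}, and it is $N$-invariant because $N$ is abelian. It is therefore empty or equal to $K_1$. This shows that $\overline N$ acts freely. Moreover, $\overline N$ is infinite. Indeed, otherwise there are points $x,y\in K_1$ in different orbits and a clopen neighbourhood $U\se K_1$ of $x$ which misses the orbit of $y$. Then $\overline N.U$ is a non-empty member of $\cB$ strictly contained in the atom $K_1$.

Proposition~\ref{prop:free}, applied to $\overline\Gamma_1$, now gives $2^{\cont}$ ergodic measures for the action of $\Gamma_1$ on $K_1$. The map
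$$\nu\ \longmapsto\ \frac1{|\Gamma:\Gamma_1|}\sum_{t\Gamma_1\in\Gamma/\Gamma_1}t.\nu$$
is an affine bijection from the $\Gamma_1$-invariant probability measures on $K_1$ onto the $\Gamma$-invariant probability measures carried by $\Gamma.K_1$. The latter form a face, so ergodic measures are sent to ergodic measures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Let $K$ be the Stone space of the measure algebra of $(X,\mu)$. It is an infinite Stonean space with $C(K)\cong L^\infty(X,\mu)$. We identify measurable sets modulo null sets with clopen subsets of $K$, and means (including $\mu$) with probability measures on $K$. Part~(i) is then a special case of Theorem~\ref{thm:stonean}.

(ii). Let $\Lambda$ be a solvable subgroup with $\Gamma=\bigcup_{j\ge1}c_j\Lambda$. We first find a $\Lambda$-invariant probability measure on $K$ which is singular to $\mu$. If $\nu$ is $\Lambda$-ergodic and $\nu'$ is $\Lambda$-invariant, then the infimum $\nu\wedge\nu'$ is $\Lambda$-invariant and dominated by $\nu$, so it is a multiple of $\nu$. It follows that distinct $\Lambda$-ergodic measures are mutually singular, and that each of them is either singular to $\mu$ or absolutely continuous with respect to $\mu$. The second case can occur only countably many times. By Theorem~\ref{thm:stonean} there is thus a $\Lambda$-ergodic measure $\nu$ singular to $\mu$.

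The measure $\nu$ is carried by a countable union of compact $\mu$-null sets, and each of these has clopen neighbourhoods of arbitrarily small $\mu$-measure. Since $\mu$ is countably additive on the measure algebra, the closure of a union of clopen sets $V_1,V_2,\dots$ has $\mu$-measure at most $\sum_i\mu(V_i)$. We can therefore find clopen sets $T_j$ with
$$\nu(T_j)=1,\qquad \mu(T_j)<2^{-j}\ep,\qquad j\ge1.$$
The closure $T$ of $\bigcup_j c_j.T_j$ is clopen and satisfies $\mu(T)<\ep$.

If $t=c_js$ with $s\in\Lambda$, then $t^{-1}.T\supseteq s^{-1}.T_j$, so $\nu(t^{-1}.T)=1$. The translates of $T$ thus have the finite intersection property, and $\bigcap_{t\in\Gamma}t.T$ is a non-empty compact $\Gamma$-invariant set. As $\Gamma$ is amenable, this set carries an invariant probability measure $m$, and $m(T)=1$.
\end{proof}

\begin{corollary}\label{cor:other}
Let $\Gamma$ be a solvable group.
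\begin{enumerate}
\item If $\Gamma$ acts by non-singular transformations on a $\sigma$-finite measure space $(X,\mu)$ and $L^\infty(X,\mu)$ is infinite dimensional, then there are at least $2^{\cont}$ invariant means on $L^\infty(X,\mu)$.
\item If $\Gamma$ acts by homeomorphisms on an infinite Hausdorff Baire space $Z$, then there are at least $2^{\cont}$ invariant finitely additive probability measures which are defined on the sets with the Baire property and vanish on the meagre sets.
\end{enumerate}
\end{corollary}

\begin{proof}
The measure algebra in (i) is infinite and complete. So is the algebra of sets with the Baire property modulo meagre sets in (ii), being isomorphic to the algebra of regular open subsets of $Z$. Apply Theorem~\ref{thm:stonean} to their Stone spaces.
\end{proof}

\begin{example}
Completeness of the Boolean algebra cannot be weakened to $\sigma$-completeness. Let an uncountable abelian group act by translation on the $\sigma$-algebra of its countable and co-countable subsets. A countable set has infinitely many pairwise disjoint translates, so every invariant mean vanishes on it. The invariant mean is therefore unique.
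\end{example}

\section{Groups with a law acting on sets}\label{sec:law}

\noindent
Let $\Gamma$ act on a set $X$ of infinite cardinality $\kappa$. A subset $Z\se X$ is \emph{thick} if for every finite $F\se\Gamma$ there is $x\in X$ with $F.x\se Z$. We shall prove Theorem~\ref{thm:law} by finding $\kappa$ pairwise disjoint thick sets. When $|\Gamma|\le\kappa$ one can treat the finite subsets of $\Gamma$ one at a time, cf.~\cite{RT}. The role of the law is to reduce a larger group to $\kappa$ many requirements.

\begin{definition}
For a finite set $A\se X$ let $\Gamma_A$ be its pointwise stabiliser, and put
$$\cl(A)=\{x\in X \mid |\Gamma_A.x|<\kappa\}.$$
\end{definition}

\noindent
The set $\cl(A)$ is $\Gamma_A$-invariant and contains $A$, and $\Gamma_A$ has index at most $\kappa$ in $\Gamma$. The next lemma adapts the argument by which Ab\'ert~\cite{Abert} showed that a group with a separating action satisfies no law.

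\begin{lemma}\label{lm:abert}
If $\Gamma$ satisfies a law, then $|\cl(A)|=\kappa$ for some finite set $A\se X$.
\end{lemma}

\begin{proof}
Suppose that $|\cl(A)|<\kappa$ for all finite $A$. Let $w=s_\ell\cdots s_1$ be a non-empty reduced word in the generators of $\F_r$ and their inverses. We show by induction on $i\le\ell$ that there are points $x_0,\dots,x_i$ and a homomorphism $\pi\colon\F_r\to\Gamma$ such that
\begin{align}
&x_j\notin\cl(\{x_0,\dots,x_{j-1}\}), && 0\le j\le i,\label{eq:fresh}\\
&\pi(s_j).x_{j-1}=x_j, && 1\le j\le i.\label{eq:path}
\end{align}
For $i=0$ take any $x_0\notin\cl(\emptyset)$ and any $\pi$.

Assume that this has been achieved for some $i<\ell$. Put $s=s_{i+1}$ and $A=\{x_0,\dots,x_{i-1}\}$. For $c\in\Gamma_A$ let $\pi_c$ be the homomorphism with $\pi_c(s)=\pi(s)c$ which agrees with $\pi$ on the generators other than $s^{\pm1}$. Then $\pi_c$ still satisfies~\eqref{eq:path}. Indeed, if $s_j=s$, the $j$th equation prescribes the value of $\pi(s)$ at $x_{j-1}\in A$. If $s_j=s^{-1}$, it prescribes the value of $\pi(s)$ at $x_j$, and $x_j\in A$ because $j\ne i$, the word being reduced.

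By~\eqref{eq:fresh}, the point $\pi_c(s).x_i=\pi(s)c.x_i$ takes $\kappa$ values as $c$ runs through $\Gamma_A$. Choose $c$ such that it lies outside $\cl(\{x_0,\dots,x_i\})$, call it $x_{i+1}$, and replace $\pi$ by $\pi_c$. This completes the induction.

For $i=\ell$ we obtain $\pi(w).x_0=x_\ell\ne x_0$. Thus no $w$ is a law of $\Gamma$.
\end{proof}

The following statement is stronger than the existence of disjoint thick sets. The auxiliary maps let us pass to a subgroup of index at most $\kappa$, and they make an induction on $\kappa$ possible.

\begin{proposition}\label{prop:thick}
Let $\Gamma$ be a group which satisfies a law and acts on a set $X$ of infinite cardinality $\kappa$. Let $\Phi$ be a non-empty set of at most $\kappa$ injective maps from $X$ to a set $Y$. Then there are pairwise disjoint sets $Z_\xi\se Y$, $\xi<\kappa$, such that
\begin{equation}\label{eq:solutions}
\big|\{x\in X\mid f_j(t_j.x)\in Z_\xi \text{ for } j=1,\dots,k\}\big|=\kappa
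\end{equation}
for all $\xi<\kappa$, $k\ge1$, $f_1,\dots,f_k\in\Phi$ and $t_1,\dots,t_k\in\Gamma$.
\end{proposition}

\begin{proof}
We argue by transfinite induction on $\kappa$, for all groups with a law simultaneously.

Take $A$ as in Lemma~\ref{lm:abert} and a set $R\se\Gamma$ with $\Gamma=R\,\Gamma_A$ and $|R|\le\kappa$. It suffices to prove the statement for the action of $\Gamma_A$ on $\cl(A)$ and the maps $x\mapsto f(c.x)$, where $f\in\Phi$ and $c\in R$. We may therefore assume that every orbit of $\Gamma$ has cardinality less than $\kappa$. Write $\Phi=\{g_\gamma\mid\gamma<\kappa\}$, with repetitions if necessary.

\smallskip
\emph{Case 1: $\kappa$ is regular} (this includes $\kappa=\aleph_0$). We choose orbits $O_\alpha$, $\alpha<\kappa$, recursively so that the sets
$$W_\alpha=\bigcup_{\gamma\le\alpha}g_\gamma(O_\alpha)$$
are pairwise disjoint. Each $W_\alpha$ has cardinality less than $\kappa$. At stage $\alpha$, regularity shows that the same is true of $V=\bigcup_{\beta<\alpha}W_\beta$ and of the invariant set $\Gamma.\bigcup_{\gamma\le\alpha}g_\gamma^{-1}(V)$. Any orbit outside the latter set can serve as $O_\alpha$. The orbits $O_\alpha$ are distinct, since their images under $g_0$ are disjoint.

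Partition $\kappa$ into sets $I_\xi$, $\xi<\kappa$, each of cardinality $\kappa$, and put $Z_\xi=\bigcup_{\alpha\in I_\xi}W_\alpha$. If $f_j=g_{\gamma_j}$, then the set in~\eqref{eq:solutions} contains $O_\alpha$ for every $\alpha\in I_\xi$ with $\alpha\ge\max_j\gamma_j$. There are $\kappa$ such $\alpha$.

\smallskip
\emph{Case 2: $\kappa$ is singular.} For each infinite cardinal $\theta<\kappa$ there is an invariant set $O$ with $\theta\le|O|<\kappa$. Indeed, either some orbit has at least $\theta$ points, or else the orbits of any $\theta$ points together form a set of cardinality $\theta$. We can thus choose recursively invariant sets $O_\alpha$, $\alpha<\cf\kappa$, of infinite cardinalities $\theta_\alpha$ such that
$$\sum_{\beta<\alpha}\theta_\beta<\theta_\alpha<\kappa,\qquad \sup_{\alpha<\cf\kappa}\theta_\alpha=\kappa .$$

Put $W_\alpha=\bigcup_{\gamma<\theta_\alpha}g_\gamma(O_\alpha)$, a set of cardinality $\theta_\alpha$. Apply the induction hypothesis to the action on $O_\alpha$ and the maps $g_\gamma\colon O_\alpha\to W_\alpha$, $\gamma<\theta_\alpha$. This gives pairwise disjoint sets $Z_{\alpha,\xi}\se W_\alpha$, $\xi<\theta_\alpha$. Remove $\bigcup_{\beta<\alpha}W_\beta$ from each of them. Fewer than $\theta_\alpha$ points are removed and the maps $x\mapsto f_j(t_j.x)$ are injective, so the conclusion of the induction hypothesis remains valid. The sets $Z_{\alpha,\xi}$ are now pairwise disjoint as both indices vary. Put
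$$Z_\xi=\bigcup\,\{Z_{\alpha,\xi}\mid \alpha<\cf\kappa,\ \xi<\theta_\alpha\},\qquad\xi<\kappa.$$
If $f_j=g_{\gamma_j}$, then the set in~\eqref{eq:solutions} has at least $\theta_\alpha$ elements as soon as $\theta_\alpha$ exceeds $\xi,\gamma_1,\dots,\gamma_k$. Hence it has cardinality $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Put $\kappa=|X|$ and write $\Gamma=R\Lambda$, where $\Lambda$ is a subgroup with a law and $|R|\le\kappa$. Apply Proposition~\ref{prop:thick} to the action of $\Lambda$, with $Y=X$ and with $\Phi$ consisting of the maps $x\mapsto c.x$, $c\in R$. The resulting sets $Z_\xi$, $\xi<\kappa$, are pairwise disjoint and thick for $\Gamma$.

Regarded as open subsets of the Stonean space $\beta X$, they satisfy~\eqref{eq:large} for every $\varphi\in\Pf(\Gamma)$. Lemma~\ref{lm:count} yields $2^{2^\kappa}$ invariant probability measures on $\beta X$, that is, invariant means on $\ell^\infty(X)$. There cannot be more, since a mean is determined by its values on the $2^\kappa$ subsets of $X$.
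\end{proof}

\noindent
Amenability was used only in the last paragraph. Thus any action of any group with a law on an infinite set $X$ admits $|X|$ pairwise disjoint thick subsets.

\begin{questions}\label{questions}
We leave two cases open.
\begin{enumerate}
\item Does Theorem~\ref{thm:stonean} hold for all amenable groups which satisfy a law, for instance for locally finite groups of finite exponent?
\item Can one construct in ZFC an amenable group of measure-preserving transformations of $[0,1]$ for which Lebesgue measure is the only invariant mean?
\end{enumerate}
\end{questions}

\noindent
Theorem~\ref{thm:law} answers Question~(i) for the spaces $\beta X$. Its proof uses that stabilisers of finite sets have small index, and we see no substitute for this in a measure algebra. By Theorem~\ref{thm:measure}, every solvable subgroup of a group as in Question~(ii) must have uncountable index.

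\end{document}
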